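# Poincaré duality and the families index theorem for amenable Lie structures at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melrose and Rochon proved a K-theoretic index theorem and a Poincaré duality theorem for families of fibred cusp operators. We extend both to every calculus on a family of manifolds with corners that is given by an amenable Hausdorff Lie groupoid. No fibration of the boundary is assumed. Fully elliptic families are classified by the K-homology of the space obtained by attaching the classifying space of the boundary groupoid to the manifold. The analytic index is the push-forward from this space to the base.

## 1. Introduction

### 1.1 Setting

A *Lie family* over a closed manifold $B$ consists of:

- a compact manifold $M$ with embedded corners;
- a smooth surjection $\phi:M\to B$ which is a submersion on every open face;
- a Hausdorff Lie groupoid $\mathcal G\rightrightarrows M$ with $\mathcal G|_{M^\circ}=M^\circ\times_BM^\circ$.

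Write $A$ for its Lie algebroid and $G=\mathcal G|_{\partial M}$. The family is *amenable* if $\mathcal G$ is topologically amenable. Nothing else is assumed about the orbits or isotropy groups of $G$, and $\mathcal G$ need not be locally trivial over $B$.

Let $\Psi$ be the norm closure of the order zero pseudodifferential operators on $\mathcal G$. The joint symbol algebra is $\Sigma=\Psi/C^*(M^\circ\times_BM^\circ)$. A family of operators is *fully elliptic* if its joint symbol is invertible. Let $\mathrm{Ell}_j$, $j\in\mathbb Z/2$, be the relative K-groups of $C(M)\to\Sigma$. Then $\mathrm{Ell}_0$ is the group of stable homotopy classes of fully elliptic families, and there is an analytic index $\operatorname{ind}_a:\mathrm{Ell}_j\to K^j(B)$.

For the fibred cusp groupoid, $\mathrm{Ell}_0$ is the group $K_{\Phi\text{-cu}}(\phi)$ of [MR]. By spectral invariance, passing to norm closures does not change this group; compare [DLR, §10].

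### 1.2 Previous results

Melrose and Rochon [MR, Theorems 1 and 2] treat families of manifolds with fibred boundary. They prove that the analytic index equals a topological index defined by embedding. They also prove that quantization is an isomorphism $\mathrm{Ell}_0\to KK^B(C(X),C(B))$, where $X$ is $M$ with the boundary fibres collapsed.

Later results concern particular calculi.

- For $B$ a point, Poincaré duality holds on stratified spaces of any depth [NSS1, DL, DLR]. A classification on manifolds with corners is given in [NSS2].
- Topological index theorems are known for conical singularities [DLN], cylindrical ends [CLM] and the zero calculus [AM]. For b-operators on manifolds with corners, [MN] treats the index with values in $K_0(C^*\mathcal G)$.
- For the b-calculus, the obstruction group $K_*(C^*G)$ is computed when $B$ is a point [CLV, SV]. For families it is described in codimension at most two [Th].

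For general amenable Lie manifolds, Bohlen and Lescure [BL] identify $\mathrm{Ell}_0$ with the K-theory of a noncommutative tangent space. They also reduce the index problem to Dirac operators with smoothing perturbations. To my knowledge, no topological computation of $\mathrm{Ell}_*$ or of the index map was known in this generality, even for $B$ a point.

### 1.3 New results

For a space $Y$ over $B$ put
$$h_j(Y)=K_j\big(Y\times_BT^*B,\;Y\times_B(T^*B\setminus0)\big),$$
where $K_*$ is topological K-homology with compact supports. This is a homology theory on spaces over $B$, and $h_j(B)=K^j(B)$. For $B$ a point it is ordinary K-homology.

Let $\mathbf BG$ be the classifying space of $G$, and set
$$X_{\mathcal G}=M\cup_{\partial M}\mathbf BG .$$
The map $\phi$ extends to $X_{\mathcal G}$.

A *collapse* is a continuous map $q:M\to X$ over $B$ that is constant on the orbits of $G$. Here $X$ is compact metrizable and $X\to B$ is open, which is automatic if $q$ is onto. A collapse extends to $\bar q:X_{\mathcal G}\to X$. As in [MR], it gives a quantization map $\operatorname{quan}:\mathrm{Ell}_j\to KK^B_j(C(X),C(B))$. There is also a standard map $\kappa:h_j(X)\to KK_j^B(C(X),C(B))$, which is bijective if $X$ has the homotopy type of a finite complex (§2.2).

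**Main Theorem.** *For every amenable Lie family there is an isomorphism*
$$\mathrm{PD}:\mathrm{Ell}_j\longrightarrow h_j(X_{\mathcal G})$$
*with the following properties.*

**(a) Symbols and obstructions.** *There is an isomorphism $K_j(C^*G)\cong h_{j-1}(\mathbf BG)$. Together with $\mathrm{PD}$ and Lefschetz duality, it identifies the symbol sequence*
$$\cdots\to K_{j+1}(C^*G)\to \mathrm{Ell}_j\to K^j(A^*)\to K_j(C^*G)\to\cdots,$$
*up to signs, with the exact sequence of the pair $(X_{\mathcal G},\mathbf BG)$. In particular, a symbol class has a fully elliptic representative exactly when it vanishes under*
$$K^0(A^*)\cong h_0(M,\partial M)\to h_1(\partial M)\to h_1(\mathbf BG).$$

**(b) Index theorem.** *We have $\operatorname{ind}_a=\phi_*\circ\mathrm{PD}$. More explicitly, there is a tower $M=V_0\subset V_1\subset\cdots$ of Lie families, noncompact for $k>0$, with the following property. For large $k$, a class $x\in\mathrm{Ell}_j$ lifts to an ordinary compactly supported symbol class $\alpha\in K^j(T^*(V_k^\circ/B))$, unique after increasing $k$. The analytic index of $x$ is the Atiyah–Singer topological index of $\alpha$.*

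**(c) Quantization.** *For every collapse, $\operatorname{quan}=\kappa\circ\bar q_*\circ\mathrm{PD}$. Hence, if $X$ has the homotopy type of a finite complex, quantization is an isomorphism if and only if $\bar q_*$ is.*

The construction of $\mathrm{PD}$ uses a choice of tower, and the theorem holds for every choice. By (b), the topological index is independent of this choice. I do not claim the same for $\mathrm{PD}$ in general.

In §7 we recover the duality theorem of [MR] and extend it to families with fibred corners of any depth. We also compute, integrally, the obstruction group for families of b-operators in every codimension, and we treat a boundary with dense orbits.

### 1.4 Method

We enlarge $M$ without changing $\mathrm{Ell}_*$, so that the boundary converges to $\mathbf BG$. The boundary isotropy groups turn out to be automatically torsion-free. Tu's theorem then implies that, in the limit, every fully elliptic class comes from the interior.

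Several ingredients have precedents. The enlargement combines Milnor's join construction with the idea of a classifying manifold from [MN]. Double deformations like that of §3 appear in [HS, DLN, MN]. Proposition 5.3 is a form of the geometric Baum–Connes statement of [Co, II.10]. We deduce it from Tu's theorem by a going-down argument in the spirit of [CEO].

## 2. Conventions and quoted results

Manifolds are Hausdorff, second countable and of pure dimension. They may have corners. A *submersion* is locally a projection $U\times\mathbb R^n\to U$; source and range maps of Lie groupoids are submersions in this sense. Embeddings are proper unless called open. An embedding between two submersions over $Y$ has a tubular neighbourhood over $Y$.

From now on, Lie families other than $M$ may be noncompact and need not have embedded faces. Groupoid algebras and crossed products are full. Coefficient algebras are separable and may be graded. K-theory of spaces has compact supports.

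### 2.1 Deformations

Let $\mathcal H\rightrightarrows V$ be a Lie groupoid with algebroid $A$. Its adiabatic groupoid is
$$\mathcal H^{ad}=A\times\{0\}\sqcup\mathcal H\times(0,1]\rightrightarrows V\times[0,1].$$
An $\mathcal H$-algebra $P$ pulls back along the homomorphism $\mathcal H^{ad}\to\mathcal H$, which sends $A$ to the units. For a locally closed invariant set $S\subset V\times[0,1]$ write $C_S(P)=P\rtimes\mathcal H^{ad}|_S$. We omit $P$ when $P=C_0(V)$.

Evaluation at $0$ has contractible kernel. We therefore have the index map
$$d=e_1e_0^{-1}:K_*(P\otimes_VC_0(A^*))\to K_*(P\rtimes\mathcal H).$$

For a Lie family $V$, with boundary groupoid $G_V$, put
$$\mathsf T=(V\times\{0\})\cup(\partial V\times[0,1)),\qquad \mathsf F=(V\times[0,1])\setminus(\partial V\times\{1\}).$$
Define $E_j(V)=K_j(C_{\mathsf T})$, and define $\operatorname{ind}_a$ as the composite
$$E_j(V)\xleftarrow{\ \cong\ }K_j(C_{\mathsf F})\xrightarrow{e_1}K_j(C^*(V^\circ\times_BV^\circ))=K^j(B).$$

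By [BL, §§2–3], $\mathrm{Ell}_j\cong E_j(M)$. In degree zero this isomorphism preserves the principal symbol class and the index. It sends a fully elliptic $Q$ to the restriction to $\mathsf T$ of an elliptic operator $\tilde Q$ on $\mathcal G^{ad}$ with $\tilde Q|_{t=1}=Q$. We identify the two groups. In degree one, the formula above and (6.2) below define the index and quantization.

The ideal $C_0(A^*|_{V^\circ})\subset C_{\mathsf T}$ induces a map $\iota$, which fits into a diagram with exact rows:
$$\begin{array}{ccccccc}
K^{j+1}(A^*|_{\partial V})&\to&K^j(A^*|_{V^\circ})&\to&K^j(A^*)&\to&K^j(A^*|_{\partial V})\\
\downarrow d&&\downarrow\iota&&\|&&\downarrow d\\
K_{j+1}(C^*G_V)&\to&E_j(V)&\to&K^j(A^*)&\to&K_j(C^*G_V).
\end{array}\tag{2.1}$$
The lower row comes from the ideal $C^*G_V\otimes C_0(0,1)$ of $C_{\mathsf T}$. It is the symbol sequence.

The diagram commutes up to signs. For the right square, restrict the extension to $\partial V$. For the left square, note that the two ideals just mentioned are orthogonal, and the quotient by their sum is $C_0(A^*|_{\partial V})$. The two components of the resulting boundary map have images in $E_j(V)$ that sum to zero.

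### 2.2 Classical duality

Orientations are normalized so that the Bott class of $T^*\mathbb R^n$ has index one.

**(D1)** The total space of $A^*\oplus\phi^*T^*B$ is a topological manifold with boundary whose interior is $T^*V^\circ$. It is therefore K-oriented. Alexander–Lefschetz duality [Ad, III.10] for its closed subset $A^*$ gives isomorphisms
$$\delta:K^j(A^*|_{V^\circ})\cong h_j(V),\qquad K^j(A^*)\cong h_j(V,\partial V),\qquad K^j(A^*|_{\partial V})\cong h_{j-1}(\partial V).$$
Up to signs, they identify the upper row of (2.1) with the sequence of $(V,\partial V)$. They carry the Atiyah–Singer push-forward along an embedding (Thom isomorphism, then extension by zero) to the induced map in homology. In particular, $\phi_*\delta$ is the Atiyah–Singer topological index.

**(D2)** Kasparov duality on $B$ [Ka, EM] gives
$$KK^B_j(C(X),C(B))\cong KK_j(C_0(X\times_BT^*B),\mathbb C).$$
The comparison map from topological to analytic K-homology thus defines $\kappa$.

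Let $O\to B$ be a submersion, let $q:O\to X$ be a map over $B$, and let $\alpha\in K^j(T^*(O/B))$. Through $q$, regard $\alpha$ as an element of $KK_j^B(C(X),C_0(T^*(O/B)))$. Its product with the class $e_1e_0^{-1}$ of the fibrewise tangent groupoid is $\kappa q_*\delta(\alpha)$. This is the classical index theorem in K-homological form: the tangent groupoid class is the fibrewise Dolbeault class, and $\delta$ is cap product with the Dolbeault class of $T^*O$ [CS, Ka, Co].

### 2.3 Classifying spaces

A principal $G$-bundle $\mathbf E\to\mathbf B$ is *universal* if its anchor $\mathbf E\to\partial M$ is a weak equivalence after every base change. The fat realization of the nerve carries such a bundle; see [No].

The base of any universal bundle is a model for $\mathbf BG$. Indeed, $(\mathbf E\times_{\partial M}\mathbf E')/G$ maps to both bases. These maps are locally base changes of the anchors, so they are weak equivalences.

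### 2.4 Tu's theorem

**Theorem** [Tu]. *Let $G$ be an amenable, second countable, locally compact Hausdorff groupoid with Haar system. There are a proper locally compact $G$-space $\Omega$ and a separable $G\ltimes\Omega$-algebra $P$ such that $C_0(G^{(0)})$ is a retract of $P$ in $KK^G$.*

## 3. Lifting

A *block* is one of the six sets $V'\times I$, where $V'$ is $V^\circ$ or $\partial V$, and $I$ is $\{0\}$, $(0,1)$ or $\{1\}$. In this section $S$ is a difference of two closed unions of blocks. We use the same letter for the corresponding set over another manifold.

**Lemma 3.1.** *Let $\pi:N\to V$ be a real vector bundle, with the pull-back groupoid $\pi^*\mathcal H=N\times_V\mathcal H\times_VN$. There are isomorphisms*
$$\tau:K_*(C_S(P))\to K_*(C_S(\pi^*P)).$$
*They are natural in $P$ and compatible with the exact sequences of open–closed decompositions of $S$ into unions of blocks. For $S\subset V\times\{1\}$, $\tau$ is the Morita isomorphism. For $S\subset V\times\{0\}$, it is the Thom isomorphism of $N\otimes\mathbb C$.*

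*Proof.* Consider
$$\mathcal D=(\pi^*(\mathcal H^{ad}))^{ad}\rightrightarrows N\times[0,1]_t\times[0,1]_u,$$
where $u$ is the parameter of the outer deformation. At $t=1$ it is $(\pi^*\mathcal H)^{ad}$. At $u=1$ it is $\pi^*(\mathcal H^{ad})$, which is Morita equivalent to $\mathcal H^{ad}$.

Let $\tilde C_S(P)$ be the crossed product of $P$ by the restriction of $\mathcal D$ to $\{(n,t,u):(\pi n,tu)\in S\}$. The two restrictions and the Morita equivalence give maps
$$K_*(C_S(\pi^*P))\xleftarrow{\ t=1\ }K_*(\tilde C_S(P))\xrightarrow{\ u=1\ }K_*(C_S(P)).\tag{3.1}$$
These are natural and compatible with exact sequences. We show that both are bijective, which defines $\tau$. By the five lemma it suffices to treat three cases.

If $S\subset V\times\{1\}$, both restrictions are identities.

If $S\subset V\times(0,1)$, the groupoid is constant in $(t,u)$. The region $\{0<tu<1\}$ is homeomorphic to $(0,1)\times[0,1]$, with the edges $t=1$ and $u=1$ as its two ends. So both restrictions are homotopy equivalences.

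If $S\subset V\times\{0\}$, the parameter set is $\{tu=0\}$ and the action on $P$ is trivial. The kernel of restriction to $t=1$ is an extension of the algebras over $\{u=0,\ t<1\}$ and $\{t=0,\ u>0\}$. Both are cones, so the left map in (3.1) is bijective.

Along $u=0$ the groupoid is a family of vector bundles isomorphic to $\pi^*(A\oplus N)$. Along $t=0$ it is $A\times_V(N\times_VN)^{ad}$. The composite from left to right in (3.1) is therefore the analytic index along the fibres of $N$. This is inverse to the Thom class in $KK^V$, because the Bott class of $T^*\mathbb R^n$ has $O(n)$-equivariant index one [AS; Co, II.5; DLN]. ∎

If $N$ is open in $V'$ and $\pi^*\mathcal H$ is the restriction of a groupoid on $V'$, we can follow $\tau$ by extension by zero. We call the composite *lifting*. By Lemma 3.1, lifting commutes with $d$, with $\operatorname{ind}_a$, and with all maps in (2.1).

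We need one special case. Let $Z\to Y$ be a surjective submersion and $D$ a $C_0(Y)$-algebra. The groupoid $Z\times_YZ$ gives
$$d_Z:\Lambda(Z):=K_*\big(D\otimes_YC_0(T^*(Z/Y))\big)\to K_*(D).$$
For an embedding $i:Z\to Z'$ over $Y$, lifting is the Atiyah–Singer push-forward $i_!$. It is functorial and invariant under proper isotopies over $Y$ [AS, CS]. Lemma 3.1 gives
$$d_{Z'}\circ i_!=d_Z.\tag{3.2}$$
Since $d_Y$ is the identity, $d_{Y\times\mathbb R^n}$ is inverse to the Bott isomorphism.

## 4. The tower

A *presentation* is a manifold $V$ with a smooth principal $\mathcal G$-bundle $a:Z\to V$ whose anchor $p:Z\to M$ is a surjective submersion. Its gauge groupoid
$$\mathcal G_V=(Z\times_MZ)/\mathcal G\rightrightarrows V$$
is a Hausdorff Lie groupoid, Morita equivalent to $\mathcal G$. The map $\phi p$ descends to $V$ and makes $V$ a Lie family.

The manifold $M$ is a presentation, with $Z=\mathcal G$, $a=s$ and $p=r$. A vector bundle over a presentation is again a presentation, and its groupoid is the pull-back groupoid. For a Euclidean bundle $N$, let $N_c$ be the open disc bundle of radius $c$.

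**Lemma 4.1.** *For every presentation $V$ there are a presentation $W$, a Euclidean bundle $\pi:N\to V$, and an open embedding of presentations $N_4\subset W$ such that:*

1. *the closed disc bundle of radius $3$ is closed in $W$;*
2. *the embedding $j:Z\to Z_W$ over the zero section is smoothly homotopic over $M$ to $\sigma\circ p$, for a smooth section $\sigma:M\to Z_W$ of the anchor.*

*Proof.* We thicken the double mapping cylinder of $V\xleftarrow{a}Z\xrightarrow{p}M$.

Choose vector bundles $E_1\to V$ and $E_2\to M$ such that $TV\oplus E_1$ and $TM\oplus E_2$ are trivial of the same rank. Embed $Z$ in some $\mathbb R^n$ and add $\mathbb R^n$ to both bundles. This gives an embedding $\tilde a:Z\to E_1$ over $V$ and an embedding $\tilde p:Z\to E_2$ over $M$.

Their normal bundles satisfy $\nu_1\oplus TZ\cong\mathbb R^m\cong\nu_2\oplus TZ$ for some $m$. Hence $\nu_1\oplus\mathbb R^m\cong\nu_2\oplus\mathbb R^m$. After adding $\mathbb R^m$ to $E_1$ and $E_2$, both normal bundles are a single bundle $\nu\to Z$.

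Choose tubular neighbourhoods $\nu\subset E_1$ over $V$ and $\nu\subset E_2$ over $M$. Use them to glue
$$W=\big(E_1\times(-\infty,0)\big)\ \cup\ \big(\nu\times\mathbb R\big)\ \cup\ \big(E_2\times(1,\infty)\big).$$
The last coordinate is a continuous height function. The parts of height $<1$ and $>0$ are open subsets of $E_1\times\mathbb R$ and $E_2\times\mathbb R$ respectively. Thus $W$ is a Hausdorff manifold.

On the first piece take the pull-back of $Z$, and on the third the pull-back of $\mathcal G$. These principal bundles glue across the middle piece through
$$a^*Z\cong p^*\mathcal G,\qquad (z,gz)\leftrightarrow(z,g).\tag{4.1}$$
On each piece the anchor is a composite of submersions. So $W$ is a presentation.

Put $N=E_1\oplus\mathbb R$, and embed $N_4$ by $(v,s)\mapsto(v,s-4)$. The closed disc bundle of radius $3$ is closed in $E_1\times[-7,-1]$, which is closed in $W$. This proves (1).

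For $z\in Z$, consider the following path in $W$. At height $-4$, move linearly from $0_{a(z)}$ to $\tilde a(z)$. Then follow $\{z\}\times[-4,2]$ in the middle piece. At height $2$, move linearly from $\tilde p(z)$ to $0_{p(z)}$.

By (4.1), the element $z$ determines a lift of this path to $Z_W$. The lift has constant anchor $p(z)$. It ends at the unit $1_{p(z)}$ over $(0_{p(z)},2)$, which depends only on $p(z)$ and defines $\sigma$. A reparametrization makes the homotopy smooth. ∎

Next we shrink $W$, keeping its boundary, so that $E_*$ is unchanged.

**Lemma 4.2.** *There is an open set $V'\subset W$ containing $N_1\cup\partial W$ such that:*

1. *lifting through $N\cong N_1\subset V'$ is bijective on $K^*(A^*)$ and on $E_*$;*
2. *every collapse $q:V\to X$ extends to a collapse $q':V'\to X$ with $q'=q\pi$ on $N_1$.*

*Proof.* On a Lie family there is a vector field that is tangent to the fibres of $\phi$ and strictly inward pointing at the boundary. Such fields exist locally because $\phi$ is a submersion on each face, and they can be patched by convexity.

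Choose such a field on $V$ and lift it to $N$ by a metric connection. By Lemma 4.1(1), there is such a field $\xi$ on $W$ that agrees with the lift on $N_3$. Its flow preserves the sphere bundles of radius less than $3$, which are closed in $W$. So no trajectory enters or leaves $N_1$ or $N_2$.

For a sufficiently small positive continuous function $\epsilon$ on $\partial W$, the map
$$c(y,t)=\exp(t\epsilon(y)\xi)(y),\qquad (y,t)\in\partial W\times[0,1),$$
is an open topological collar over $B$. Let $V'$ be the union of $N_1$ and this collar. Then
$$V'\setminus N_1\cong(\partial W\setminus N_1)\times[0,1).$$
The total space of a vector bundle over this set is a product with $[0,1)$, so its K-theory vanishes. Hence lifting is bijective on $K^*(A^*)$. It is bijective on $K_*(C^*G_V)$ by Morita equivalence. The five lemma, applied to the lower row of (2.1), proves (1).

For (2), Morita equivalence identifies invariant continuous maps on $\partial V$ with those on $\partial W$. So $q$ determines an invariant map $q_\partial:\partial W\to X$, equal to $q\pi$ on $\partial W\cap N_4$. Choose a continuous $\chi:\partial W\to[0,1]$ that equals $1$ on $\partial W\cap N_1$ and is supported in $N_2$. Put $q'=q\pi$ on $N_1$, and
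$$q'(c(y,t))=\begin{cases}q\pi\big(c(y,\chi(y)t)\big),&y\in N_2,\\ q_\partial(y),&y\notin\operatorname{supp}\chi.\end{cases}$$
These three definitions have open domains and agree on overlaps. The resulting map is over $B$ and restricts to $q_\partial$ on the boundary. ∎

Set $V_0=M$ and $V_{k+1}=V_k'$, with principal bundles $Z_k$ and algebroids $A_k$.

**Lemma 4.3.** *The mapping telescope of $\partial V_0\subset\partial V_1\subset\cdots$ is a model for $\mathbf BG$.*

*Proof.* The telescope of the $\partial Z_k$ is a principal $G$-bundle over it. We have $\partial V'=\partial W$ at each step. So by Lemma 4.1(2), each map $\partial Z_k\to\partial Z_{k+1}$ is homotopic over $\partial M$ to the anchor followed by a section. This remains true after any base change $T\to\partial M$. The base-changed telescope therefore maps to $T$ by a weak equivalence. ∎

## 5. The boundary algebra

**Lemma 5.1.** *The isotropy groups of a Lie family are torsion-free. Consequently they have no nontrivial compact subgroups, and every proper $G$-space is free.*

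*Proof.* Suppose $g^n$ is a unit, with $n\ge2$. Let $Y$ be the set of composable $n$-tuples whose product is a unit. Forgetting the last entry identifies $Y$ with the manifold with corners $\mathcal G^{(n-1)}$. Its interior consists of the tuples over $M^\circ$. Cyclic permutation is a smooth action of $\mathbb Z/n$ on $Y$, and it fixes $(g,\dots,g)$.

Average a strictly inward pointing vector field on $Y$ over this action. The integral curve starting at $(g,\dots,g)$ then consists of fixed points $(g_t,\dots,g_t)$, and it lies in the interior for small $t>0$.

For such $t$, $g_t$ is an isotropy element of $M^\circ\times_BM^\circ$, so it is a unit. The units are closed because $\mathcal G$ is Hausdorff. Hence $g$ is a unit.

Finally, isotropy groups are Lie groups, and every nontrivial compact Lie group has torsion. ∎

The next lemma adapts Gleason's slice argument.

**Lemma 5.2.** *A proper locally compact $G$-space $\Omega$ is covered by invariant open sets of the form $G\times_{\partial M}L$, with $L\subset\Omega$ locally closed.*

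*Proof.* Regard $\Omega$ as a $\mathcal G$-space with anchor $p$. Fix $\omega_0\in\Omega$ and put $m=p(\omega_0)$. Let $\lambda$ be a smooth right Haar system. Choose $b\in C_c^\infty(\mathcal G,\mathbb R^n)$ that restricts to a chart of the source fibre $\mathcal G_m$ near $1_m$. For real $f\in C_c(\Omega)$ put
$$u(\omega)=\int_{\mathcal G_{p(\omega)}}b(k^{-1})f(k\omega)\,d\lambda(k).$$
By invariance of $\lambda$,
$$u(g\omega)=\int_{\mathcal G_{p(\omega)}}b(gk^{-1})f(k\omega)\,d\lambda(k).$$
This is smooth in $g\in\mathcal G_{p(\omega)}$, with derivatives jointly continuous in $(g,\omega)$.

By Lemma 5.1 the action is free, so $k\mapsto k\omega_0$ is a closed embedding. We can therefore choose $f$ such that $f(k\omega_0)\,d\lambda(k)$ is a probability measure concentrated arbitrarily near $1_m$. The derivative of $g\mapsto u(g\omega_0)$ at $1_m$ is then close to that of $b$, and so is invertible.

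Apply the implicit function theorem with continuous parameters. There are open neighbourhoods $U$ of $1_m$ and $O$ of $\omega_0$ such that, for $\omega\in O$, the equation $u(g\omega)=u(\omega_0)$ has a unique solution $g(\omega)\in U$. This solution is continuous in $\omega$. By freeness and properness, we can shrink $O$ so that $\omega,g\omega\in O$ implies $g\in U$.

Put $L=O\cap u^{-1}(u(\omega_0))$. By uniqueness, the action map $G\times_{\partial M}L\to\Omega$ is injective. Near each point of $L$ it has the continuous inverse $\omega\mapsto(g(\omega)^{-1},g(\omega)\omega)$. Translating by local sections of $r$ gives a continuous inverse near every point of its image. So it is an open embedding. ∎

**Proposition 5.3.** *If $\mathcal G$ is amenable, then*
$$\varinjlim d:\ \varinjlim_kK^*(A_k^*|_{\partial V_k})\longrightarrow K_*(C^*G)$$
*is an isomorphism.*

*Proof.* Let $P$ be a $G$-algebra. Let $P_k$ be the corresponding $G_{V_k}$-algebra, regarded as a $\mathcal G_{V_k}$-algebra supported on the boundary. Using lifting, define
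$$R_*(P)=\varinjlim_kK_*\big(C_{V_k\times[0,1)}(P_k)\big).$$
By the exact sequence of evaluation at $1$, we have $R_*(P)=0$ if and only if
$$\varinjlim d:\ \varinjlim K_*(P_k\otimes_{V_k}C_0(A_k^*))\to K_*(P\rtimes G)\tag{5.1}$$
is bijective. We must show that $R_*(C(\partial M))=0$.

Since crossed products are full, $R_*$ takes extensions to exact sequences. It also commutes with closures of directed unions of ideals.

Moreover, $R_*$ is a functor on $KK^G$. Pull-back and descent [LG] make each group in (3.1) such a functor. The connecting maps are built from restrictions to closed invariant sets, open inclusions and Morita equivalences, and these commute with descent.

*Step 1: $P$ is an algebra over a $G$-space $G\times_{\partial M}L$.*

Then $P$ is pulled back from $D=P|_L$. Regard $D$ as a $C(M)$-algebra supported on $\partial M$. The $\mathcal G_{V_k}$-space corresponding to $G\times_{\partial M}L$ is $Z_k\times_ML$, and
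$$\mathcal G_{V_k}\ltimes Z_k=Z_k\times_MZ_k.$$
Forming action groupoids commutes with pull-back and with adiabatic deformation. In the notation of (3.2), with $Y=M$, the map (5.1) is therefore
$$\varinjlim d_{Z_k}:\varinjlim\Lambda(Z_k)\to K_*(D).$$

Fix $k$, and use the notation of Lemma 4.1 with $Z=Z_k$. Since $D$ is supported on the boundary, $\Lambda(Z_{k+1})=\Lambda(Z_W)$. By (3.2), $d_{Z_W}\sigma_!$ is the identity. This proves surjectivity.

For injectivity, choose an embedding $e:Z\to\mathbb R^n$. The following embeddings $Z\to Z_W\times\mathbb R^n$ are properly isotopic over $M$:
$$(j,0),\qquad (j,e),\qquad(\sigma p,e)=(\sigma\times\mathrm{id})\circ(p,e).$$
Let $y\in\ker d_Z$. Then $(p,e)_!y=0$, by (3.2) and the bijectivity of $d_{M\times\mathbb R^n}$. Hence $(j,0)_!y=0$. But $(j,0)_!$ is $j_!$ followed by the Bott isomorphism, so $j_!y=0$. Thus $y$ vanishes at the next stage of the tower, and $R_*(P)=0$.

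*Step 2: $P$ is an algebra over a proper $G$-space $\Omega$.*

Take finitely many open sets $U_1,\dots,U_n$ as in Lemma 5.2. The ideals of $P$ over $U_1\cup\dots\cup U_i$ form a finite filtration. Its $i$-th subquotient is an algebra over $U_i$. By Step 1 and exactness, $R_*$ vanishes on the ideal over $U_1\cup\dots\cup U_n$. Ideals of this form are directed and have dense union, so $R_*(P)=0$.

*Step 3.* By Tu's theorem, $C(\partial M)$ is a retract in $KK^G$ of an algebra covered by Step 2. Hence $R_*(C(\partial M))=0$. ∎

## 6. Proof of the Main Theorem

### Construction of PD and proof of (a)

Take the direct limit of the diagrams (2.1) for the $V_k$. By Lemma 4.2, the lower row is constant up to isomorphism. By Proposition 5.3 and the five lemma,
$$\varinjlim\iota:\ \varinjlim K^j(T^*(V_k^\circ/B))\xrightarrow{\ \cong\ }\varinjlim E_j(V_k)=\mathrm{Ell}_j.\tag{6.1}$$
So the two rows become isomorphic in the limit.

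Let $V_\infty$ be the telescope of the $V_k$. It contains the model $\mathbf BG$ of Lemma 4.3, and hence contains $X_{\mathcal G}=M\cup\mathbf BG$. By (D1), the limit of the upper rows is the exact sequence of $(V_\infty,\mathbf BG)$.

By (D1) and Lemma 4.2, each map $h_*(V_k,\partial V_k)\to h_*(V_{k+1},\partial V_{k+1})$ is bijective. Therefore
$$h_*(X_{\mathcal G},\mathbf BG)=h_*(M,\partial M)\xrightarrow{\ \cong\ }h_*(V_\infty,\mathbf BG).$$
The five lemma gives $h_*(X_{\mathcal G})\cong h_*(V_\infty)$.

Define $\mathrm{PD}$ as the inverse of (6.1), followed by $\varinjlim\delta$ and this last identification. The isomorphisms of exact sequences just constructed prove (a).

### Proof of (b)

The existence and uniqueness of $\alpha$ are the content of (6.1). Lifting preserves the index, so
$$\operatorname{ind}_a(x)=\operatorname{ind}_a(\iota\alpha)=d_{V_k^\circ}(\alpha).$$
Embed $V_k^\circ$ in $B\times\mathbb R^n$ over $B$. By (3.2), $d_{V_k^\circ}(\alpha)$ is the Atiyah–Singer topological index of $\alpha$. By (D1), this equals $\phi_*\delta(\alpha)=\phi_*\mathrm{PD}(x)$.

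### Proof of (c)

Let $q:V\to X$ be a collapse of a Lie family. For $f\in C(X)$, the function $f\circ q$ is invariant under the adiabatic groupoid over $\mathsf T$. So $C_{\mathsf T}$ is a $C(X)$-algebra. Letting $C(X)$ act centrally on cycles gives the first arrow in
$$E_j(V)\to KK_j^B(C(X),C_{\mathsf T})\xleftarrow{\ \cong\ }KK_j^B(C(X),C_{\mathsf F})\xrightarrow{e_1}KK^B_j(C(X),C(B)).\tag{6.2}$$
Since $X\to B$ is open, $C(X)$ is a nuclear continuous field over $B$. Hence $KK^B(C(X),\cdot)$ is half-exact [Ba, PT]. The kernel of $C_{\mathsf F}\to C_{\mathsf T}$ is a cone, so the middle arrow is bijective.

For $V=M$ and $j=0$, (6.2) is the usual quantization map. Indeed, let $Q$ be fully elliptic, with lift $\tilde Q$ as in §2.1. Then $\tilde Q$ is invertible modulo $C_{\mathsf F}$. The commutator $[\tilde Q,f\circ q]$ has zero principal symbol and vanishes over $\partial M$, so it lies in $C_{\mathsf F}$.

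Thus $\tilde Q$, normalized to be unitary modulo $C_{\mathsf F}$, defines a class in $KK^B(C(X),C_{\mathsf F})$. Its restriction to $\mathsf T$ is the image of $[Q]$ under the first arrow. Its restriction to $t=1$ is the Kasparov module of the family $Q$, as claimed.

Next, (6.2) commutes with the map $\tau$ of Lemma 3.1, when $N$ is given the collapse $q\pi$. The algebra $\tilde C_{\mathsf T}$ is a $C(X)$-algebra. The kernel of $\tilde C_{\mathsf F}\to\tilde C_{\mathsf T}$ lives over $N^\circ\times(0,1]^2$ and is a cone. So (6.2) is also defined for the double deformation, with evaluation at $(1,1)$ as its last arrow. The restrictions and the Morita equivalence in (3.1) are $C(B)$-linear, and over $\mathsf T$ they are $C(X)$-linear. They therefore intertwine the three versions of (6.2).

Extension by zero also commutes with (6.2) when the collapses agree. Lemma 4.2(2) gives collapses $q_k:V_k\to X$ for which they do agree. These assemble to a map $V_\infty\to X$ that restricts to $\bar q$ on $X_{\mathcal G}$. If $x$ lifts to $\iota\alpha$ on $V_k$, then (D2) gives
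$$\operatorname{quan}(x)=\operatorname{quan}(\iota\alpha)=\kappa\,(q_k)_*\delta(\alpha)=\kappa\,\bar q_*\mathrm{PD}(x).\qquad∎$$

## 7. Applications

In this section we use fat realizations of nerves as classifying spaces. Fat realization preserves levelwise weak equivalences. Classifying spaces of unions of invariant faces satisfy Mayer–Vietoris, because this holds at each level of the nerve.

We also use that a microfibration with contractible fibres is a trivial Serre fibration [We, Lemma 2.2]. Submersions and their base changes are microfibrations.

**Lemma 7.1.** *Let $F$ be an invariant closed face of $M$, possibly disconnected, and let $\psi:F\to S$ be an invariant continuous map to a manifold with corners. Suppose that $\psi$ restricts to a surjective submersion $F^\circ\to S^\circ$ whose fibres are the orbits. Suppose also that the isotropy groups over $F^\circ$ are connected. Then $\mathbf B(\mathcal G|_F)\to S$ is a weak equivalence.*

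*Proof.* Each level of the nerve of $\mathcal G|_F$ is a manifold with corners. Its interior is the corresponding level for $\mathcal G|_{F^\circ}$. So we may replace $F$ and $S$ by their interiors.

A connected Lie group retracts onto a maximal compact subgroup. By Lemma 5.1, the isotropy groups are therefore contractible. Hence $\mathcal G|_{F^\circ}\to F^\circ\times_{S^\circ}F^\circ$ induces, at each level of the nerves, a surjective submersion with contractible fibres. It thus induces a weak equivalence of classifying spaces. The groupoid $F^\circ\times_{S^\circ}F^\circ$ is Morita equivalent to the space $S^\circ$, which is therefore its classifying space. ∎

### 7.1 Families with fibred corners

Let $M$ have fibred corners in the sense of [DLR]. Number its boundary hypersurfaces $H_1,\dots,H_n$, which may be disconnected, compatibly with their partial order. Let $\pi_i:H_i\to S_i$ be the fibrations, and assume that $\phi|_{H_i}$ factors through $\pi_i$. Collapsing the fibres gives a map $q:M\to X$ onto a compact stratified pseudomanifold. This space is triangulable.

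Call $\mathcal G$ *adapted* if, on each $H_i\setminus\bigcup_{l>i}H_l$, its orbits are the fibres of $\pi_i$ and its isotropy groups are connected.

**Corollary 7.2.** *For every adapted amenable Lie family, of any depth,*
$$\operatorname{quan}:\mathrm{Ell}_j\to KK_j^B(C(X),C(B))$$
*is an isomorphism, and the analytic and topological indices agree.*

*Proof.* Put $Y_i=H_1\cup\dots\cup H_i$. Then
$$H_i\cap Y_{i-1}=\pi_i^{-1}(\partial S_i),\qquad q(Y_i)=q(Y_{i-1})\cup_{\partial S_i}S_i.$$
Lemma 7.1 applies to $\pi_i^{-1}(S)\to S$ for every closed face $S$ of $S_i$, including $S_i$ itself. By Mayer–Vietoris, $\mathbf B(\mathcal G|_{H_i\cap Y_{i-1}})\to\partial S_i$ is an $h_*$-isomorphism. By induction on $i$ and Mayer–Vietoris again, so is $\mathbf B(\mathcal G|_{Y_i})\to q(Y_i)$.

Thus $\mathbf BG\to q(\partial M)$ is an $h_*$-isomorphism. Since $X=M\cup_{\partial M}q(\partial M)$, so is $\bar q$. Now apply (b) and (c). ∎

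The fibred cusp groupoid is adapted and amenable, with $n=1$ and $C(X)=\mathcal C_\Phi(M)$. This is the case treated in [MR]. The corollary also covers the fibrewise version of the groupoid of [DLR]. Since isotropy groups need not be abelian, it covers edge groupoids as well.

### 7.2 Families of b-operators

Let $B$ be connected and let $\mathcal G$ be the fibrewise b-groupoid, as in [Th]. Over each connected open face $f$ it is $(f\times_Bf)\times\mathbb R^{\operatorname{codim}f}$. Let $\Delta$ be the order complex of the poset of proper connected faces of $M$.

**Corollary 7.3.** *In every codimension,*
$$K_j(C^*G)\cong h_{j-1}(B\times\Delta)\cong KK_{j-1}(C(\Delta),C(B)).$$

*Proof.* The space $\mathbf BG$ is the colimit of the spaces $\mathbf B(\mathcal G|_F)$ over the proper closed connected faces $F$. Each is attached along the union of the smaller ones, which is $\mathbf B(\mathcal G|_{\partial F})$, and this inclusion is a cofibration. So the colimit is a homotopy colimit.

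By Lemma 7.1, each $\mathbf B(\mathcal G|_F)\to B$ is a weak equivalence. Hence $\mathbf BG$ is weakly equivalent over $B$ to $B\times\Delta$. Apply (a) and the isomorphism $\kappa$. ∎

### 7.3 Contractible source fibres

**Corollary 7.4.** *Suppose that the family is amenable and that the source fibres of $G$ are contractible. Then $\iota:K^j(T^*(M^\circ/B))\to\mathrm{Ell}_j$ is an isomorphism.*

*Proof.* The anchor $r:G\to\partial M$ of the unit bundle is a trivial Serre fibration, so the unit bundle is universal. Hence $\partial M\to\mathbf BG$ is a weak equivalence, and $h_*(M)\to h_*(X_{\mathcal G})$ is bijective. By construction, $\mathrm{PD}\circ\iota$ is $\delta$ followed by this map. ∎

**Example.** Let $B$ be a point and let $\partial M=\mathbb R^2/\mathbb Z^2$, with collar coordinates $(x,\theta)$. Let $v,w$ be a basis of $\mathbb R^2$, with $w$ of irrational slope. Consider the foliated boundary structure [Ro] spanned by $x^2\partial_x$, $x\partial_v$ and $\partial_w$.

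It is integrated by adjoining $\partial M\times\mathbb R^3$ to $M^\circ\times M^\circ$. For small $x>0$, the coordinates $(x,\theta,\rho,\eta,\zeta)$ describe the arrow
$$(x,\theta)\longmapsto\big(x/(1+x\rho),\ \theta+x\eta v+\zeta w\big).$$
For bounded $(\rho,\eta,\zeta)$ and small $x$ this parametrization is injective, because $\mathbb Rw\cap\mathbb Z^2=0$. We obtain a Hausdorff amenable Lie family with $G=\partial M\rtimes\mathbb R^3$.

Corollary 7.4 gives $\mathrm{Ell}_*\cong K_*(M)$. All boundary orbits are dense, so the largest Hausdorff quotient of $M$ that collapses them is $M/\partial M$. By (c), quantization to $K_*(M/\partial M)$ is not an isomorphism, since the torus has nonzero reduced K-homology. So the quotient space of [MR] cannot replace $X_{\mathcal G}$ in the Main Theorem.
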